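\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Reconstructing Function Fields of Curves via L\"uroth's Theorem]
{An Elementary Proof of the Birational Reconstruction Theorem for Curves
over Algebraically Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

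\begin{abstract}
A function field $K|k$ of one variable over an algebraically closed field is
determined by the pair of topological groups
$(\Aut(\overline K|k),\Aut(\overline K|K))$. This is due to Rovinsky in
characteristic zero and to L\"udtke in general. We give a short proof of the
full theorem which uses no geometry of curves and no valuation theory.
L\"uroth's theorem recovers the set $\overline K\setminus k$ as a coset space,
and extracting roots recovers the field operations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bogomolov's programme \cite{Bog} seeks to read off a function field of
dimension at least two over an algebraically closed field from its absolute
Galois group. For a curve this group is free, of a rank depending only on the
base field \cite{Har,Pop}, so more data are needed. Rovinsky \cite{Rov} and
L\"udtke \cite{Lue} showed that it is enough to know how the Galois group sits
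inside the group of all automorphisms of the algebraic closure over the base
field. The purpose of this article is to deduce their theorem from textbook
field theory.

Our notation follows \cite{Lue}. For an extension $F|k$ of algebraically closed
fields, let $G_{F|k}=\Aut(F|k)$, with the topology of pointwise convergence on
the discrete set $F$. For an intermediate field $L$ put $U_L=\Aut(F|L)$, and
abbreviate $U_{k(x)}$ to $U_x$. An isomorphism of towers of fields is an
isomorphism of the top fields which maps each member of one tower onto the
corresponding member of the other. Every $\sigma\in\Isom(F'|k',F|k)$ gives an
isomorphism of topological groups
\[
  \Phi(\sigma)\colon G_{F|k}\isomto G_{F'|k'},\qquad
  g\mapsto\sigma^{-1}g\sigma .
\]

\begin{thmalpha}[{\cite[Theorem A]{Lue}}]\label{thmA}
Let $K|k$ and $K'|k'$ be finitely generated extensions of transcendence degree
one, with $k$ and $k'$ algebraically closed. Let $F$ and $F'$ be algebraic
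closures of $K$ and $K'$. Then $\Phi$ defines a bijection
\[
  \Isom(F'|K'|k',F|K|k)\isomto
  \Isom\bigl((G_{F|k},U_K),(G_{F'|k'},U_{K'})\bigr).
\]
\end{thmalpha}

The target is the set of topological isomorphisms $G_{F|k}\to G_{F'|k'}$ taking
$U_K$ onto $U_{K'}$. As in \cite{Lue}, the theorem follows from a version in
which no function field is marked. Let $p$ be the \textbf{characteristic
exponent} of $k$, so that $p=1$ in characteristic zero. The automorphism
$\Frob(x)=x^p$ of $F$ preserves $k$ and commutes with every automorphism of $F$.
Hence $\Phi$ takes the same value on all the \textbf{twists}
$\Frob^n\circ\,\sigma$, $n\in\bZ$, of $\sigma$. We write $\Isom^i$ for
isomorphisms modulo twisting.

\begin{thmalpha}[{\cite[Theorem B]{Lue}}]\label{thmB}
Let $F|k$ and $F'|k'$ be extensions of algebraically closed fields, and assume
$\trdeg(F|k)=1$. Then $\Phi$ defines a bijection
\[
  \Isom^i(F'|k',F|k)\isomto\Isom(G_{F|k},G_{F'|k'}).
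\]
\end{thmalpha}

Nothing is assumed here about the characteristics or about $\trdeg(F'|k')$.

The proofs in \cite{Rov} and \cite{Lue} begin by reconstructing the points of
all curves. They recognise rational function fields from the structure of
automorphism groups of curves, and then find the decomposition groups in
abelianised Galois groups by means of transfer maps. Next they recover linear
systems \cite{Rov} or principal divisors \cite{Lue}, apply the fundamental
theorem of projective geometry to each function field, and glue the resulting
isomorphisms. In \cite{Lue}, the transcendence degree is obtained as a
cohomological dimension, and injectivity rests on F.~K.~Schmidt's theorem on
henselian fields.

We reconstruct the elements of $F$ directly, and need none of these tools. The
set $F\setminus k$ is a single orbit of $G_{F|k}$, and L\"uroth's theorem
identifies its point stabilisers. An isomorphism of groups is therefore induced
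by a bijection $f\colon F\setminus k\to F'\setminus k'$
(Section~\ref{sec-elements}). After composition with a M\"obius transformation,
$f$ respects the maps $x\mapsto ax+b$ with constant coefficients
(Section~\ref{sec-constants}). Taking $n$th roots shows that $f$ is
multiplicative up to constants, and a comparison of coefficients then shows that
it is a field isomorphism (Section~\ref{sec-main}). Besides basic algebra and
infinite Galois theory, we use only \textbf{L\"uroth's theorem}: every field $E$
with $k\subsetneq E\subseteq k(x)$ has the form $k(y)$, and $k(y)=k(x)$ exactly
when $y$ is a M\"obius transform of $x$.

Several ingredients have precedents. Section~\ref{sec-galois} is known
\cite[\S3]{PSS}, \cite[\S3]{Lue} and is included with proofs for completeness.
Both \cite{Rov} and \cite{Lue} use $\PGL(2,k)$ as a subquotient of $G_{F|k}$.
Recovering a structure from coset spaces of its automorphism group is a standard
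method in model theory \cite{AZ}, and Evans and Lascar \cite{EL} studied the
analogous rigidity question for $\Aut(\mathbb C)$. Recovering multiplication
before addition is customary in anabelian geometry, see for instance \cite{Uch},
and Lemma~\ref{lem-product} is an elementary form of Kummer theory. What we add
is the use of L\"uroth's theorem to produce $f$, and the direct verification that
$f$ respects the field operations.

\section{The Galois Correspondence for Compact Subgroups}\label{sec-galois}

For a subfield $L$ of $F$, let $L^i=\bigcup_{n\ge0}L^{p^{-n}}$ be its perfect
closure.

\begin{lem}\label{lem-galois}
Let $F|k$ be an extension of algebraically closed fields, of any transcendence
degree.
\begin{enumerate}[label=(\alph*)]
\item If $F$ is algebraic over an intermediate field $L$, then $U_L$ is compact
and its fixed field is $L^i$.
\item If $H\le G_{F|k}$ is compact with fixed field $E$, then $F|E$ is algebraic
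and $H=U_E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The extension $F|L^i$ is Galois with group $U_L$, and the topology of
pointwise convergence is its Krull topology.

(b) The $H$-orbit of any $x\in F$ is compact and discrete, hence finite. So $x$
is a root of the separable polynomial $\prod_{y\in Hx}(Z-y)\in E[Z]$, and $F|E$
is Galois. A closed subgroup of its Galois group with fixed field $E$ is the
whole group.
\end{proof}

From now on we assume $\trdeg(F|k)=1$ and write
\[
  G=G_{F|k},\qquad X=F\setminus k,\qquad G'=G_{F'|k'},\qquad X'=F'\setminus k'.
\]
Every $x\in X$ is transcendental over $k$, and $F$ is an algebraic closure of
$k(x)$. Thus \emph{$G$ acts transitively on $X$}, with compact stabilisers $U_x$.
A \textbf{function field in $F$} is an intermediate field $K\ne k$ finitely
generated over $k$.

\begin{lem}\label{lem-insep}
If $K$ and $L$ are function fields in $F$ with $U_K=U_L$, then $K=L^q$ for a
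unique $q\in p^{\bZ}$.
\end{lem}

\begin{proof}
Put $M=KL$ and choose $x\in M\setminus k$. For a power $r\ge1$ of $p$ we have
$[M^r:k(x^r)]=[M:k(x)]$, and therefore
\[
  [M:M^r]=[k(x):k(x^r)]=r .
\]
By Lemma~\ref{lem-galois}(a), $K^i=L^i$, so $M|K$ is finite and purely
inseparable. If $r$ is its degree, then $M^r\subseteq K$, and comparing degrees
gives $K=M^r$. In the same way $L=M^s$ for a power $s$ of $p$, so $q=r/s$ works.
It is unique because the fields $M^r$ are pairwise distinct.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thmB} implies Theorem~\ref{thmA}]
Let $\lambda\colon G\to G'$ be an isomorphism with $\lambda(U_K)=U_{K'}$. By
Theorem~\ref{thmB}, $\lambda=\Phi(\sigma)$ for some $\sigma\in\Isom(F'|k',F|k)$,
unique up to twisting. Then $U_K=\sigma U_{K'}\sigma^{-1}=U_{\sigma K'}$. By
Lemma~\ref{lem-insep}, exactly one twist of $\sigma$ maps $K'$ onto $K$.
\end{proof}

\section{Injectivity}\label{sec-inj}

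We write elements of $\PGL(2,k)$ as M\"obius transformations in a variable $z$.
The following familiar facts will be used.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Every element is conjugate to $z+1$ or to a homothety $az$,
$a\in k^\times$.
\item\label{M2} The centraliser of $z+1$ is the group of translations $z+b$,
$b\in k$.
\item\label{M3} If $a^2\ne1$, the centraliser of $az$ is the group of
homotheties.
\end{enumerate}
The first is the Jordan normal form. For the others, note that an element
commuting with $m$ permutes the fixed points of $m$. For $m=z+1$ this leaves the
maps $cz+b$, which conjugate $m$ to $z+c$. For $m=az$ it leaves the homotheties
and the maps $c/z$, and the latter conjugate $m$ to $z/a$.

Let $\Gamma$ be the group of all permutations of $X$ that commute with $G$. It
contains $\Frob$. It also contains $\PGL(2,k)$, acting faithfully by
$x\mapsto(ax+b)/(cx+d)$.

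\begin{lem}\label{lem-gamma}
We have $\Gamma=\PGL(2,k)\rtimes\langle\Frob\rangle$, and $\PGL(2,k)$ is the
subgroup of $\Gamma$ generated by the elements of finite order.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma$ and $x\in X$. Then $U_{\gamma(x)}=U_x$, so by
Lemma~\ref{lem-insep} there is a unique $q=p^n$ with $k(\gamma(x))=k(x^q)$. Hence
$\gamma(x)=m(x^q)$ for a unique $m\in\PGL(2,k)$. As $G$ is transitive, two
elements of $\Gamma$ that agree at $x$ are equal, so $\gamma=m\circ\Frob^n$.
Since $\Frob$ normalises $\PGL(2,k)$, the first claim follows.

The quotient $\langle\Frob\rangle$ is trivial or infinite cyclic, so all elements
of finite order lie in $\PGL(2,k)$. Conversely, $\PGL(2,k)$ is generated by the
maps $a/z$ and $b-z$, which have order at most two.
\end{proof}

\begin{prop}\label{prop-inj}
In Theorem~\ref{thmB}, if $\Phi(\sigma_1)=\Phi(\sigma_2)$, then $\sigma_2$ is a
twist of $\sigma_1$.
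\end{prop}

\begin{proof}
The field automorphism $\rho=\sigma_1\sigma_2^{-1}$ preserves $X$ and commutes
with $G$. By Lemma~\ref{lem-gamma}, after twisting $\sigma_1$ we may assume that
$\rho$ acts on $X$ as an element of $\PGL(2,k)$. Since $\rho(x+1)=\rho(x)+1$,
\ref{M2} gives $b\in k$ with $\rho(x)=x+b$ for all $x\in X$. The equation
$\rho(x+x^2)=\rho(x)+\rho(x^2)$ forces $b=0$. As $X$ generates the field $F$, we
get $\sigma_1=\sigma_2$.
\end{proof}

It remains to prove surjectivity. For the rest of the article we fix an
isomorphism of topological groups $\lambda\colon G\to G'$, and an odd prime
$\ell$ which is invertible in both $k$ and $k'$.

\section{Detecting Transcendental Elements}\label{sec-elements}

In this section we show that $\lambda$ is induced by a bijection of sets.

\begin{prop}\label{prop-set}
We have $\trdeg(F'|k')=1$, and there is a bijection $f\colon X\to X'$ with
$f(gx)=\lambda(g)f(x)$ for all $g\in G$ and $x\in X$.
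\end{prop}

\begin{lem}\label{lem-lueroth}
Let $x\in X$. Every compact subgroup $H\le G$ containing $U_x$ equals $U_y$ for
some $y\in X$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-galois}, $H=U_E$ for a field $E$ with
$k\subsetneq E\subseteq k(x)^i$. Every element of $E$ has a $p^n$th power in
$E_0=E\cap k(x)$ for some $n\geq0$. Hence $E_0\ne k$ and $U_{E_0}=U_E$. By
L\"uroth's theorem, $E_0=k(y)$ for some $y\in X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-set}]
Choose $x\in X$. The group $\lambda(U_x)$ is compact, so by
Lemma~\ref{lem-galois}(b) its fixed field contains a transcendence basis
$t=(t_j)_{j\in J}$ of $F'|k'$. The group $U_{k'(t)}$ contains $\lambda(U_x)$ and
is compact by Lemma~\ref{lem-galois}(a). Applying Lemma~\ref{lem-lueroth} to its
preimage, we find $y\in X$ with
\[
  \lambda(U_y)=U_{k'(t)} .
\]
Let $B$ be the set of all transcendence bases of $F'|k'$ indexed by $J$. The group
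$G'$ acts transitively on $B$, and $U_{k'(t)}$ is the stabiliser of $t$.
Therefore
\[
  f\colon X\to B,\qquad gy\mapsto\lambda(g)t\quad(g\in G),
\]
is a well-defined bijection, equivariant with respect to $\lambda$. It suffices to
show $|J|=1$, for then $B=X'$.

The set $J$ is not empty, since $X$ is infinite. Suppose $|J|\ge2$. Multiplying two
chosen coordinates by $\ell$th roots of unity gives a faithful action of
$(\bZ/\ell)^2$ on $B$ which commutes with $G'$. Transporting it by $f$, we embed
$(\bZ/\ell)^2$ in $\Gamma$, hence in $\PGL(2,k)$ by Lemma~\ref{lem-gamma}. But
$z+1$ does not have order $\ell$, so by \ref{M1} and \ref{M3} the centraliser of
an element of order $\ell$ in $\PGL(2,k)$ is isomorphic to $k^\times$. All finite
subgroups of $k^\times$ are cyclic, a contradiction.
\end{proof}

\section{Detecting the Field of Constants}\label{sec-constants}

We now normalise $f$ and extend it to $k$.

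\begin{prop}\label{prop-affine}
There is a bijection $f\colon F\to F'$ which restricts to a field isomorphism
$\tau\colon k\to k'$ and satisfies, for all $x\in F$,
\begin{align}
  f(gx)&=\lambda(g)f(x) &&(g\in G),\label{eq-equiv}\\
  f(ax+b)&=\tau(a)f(x)+\tau(b) &&(a,b\in k).\label{eq-affine}
\end{align}
\end{prop}

We need a small part of the classical description of isomorphisms between
projective groups \cite{SvdW}, and we include its proof. The use of centralisers
is as in \cite[Lemma~5.6]{Lue}.

\begin{lem}\label{lem-pgl}
Let $\theta\colon\PGL(2,k)\to\PGL(2,k')$ be an isomorphism of groups. After
composing $\theta$ with an inner automorphism, there is a field isomorphism
$\tau\colon k\to k'$ such that $\theta(az+b)=\tau(a)z+\tau(b)$ for all
$a\in k^\times$ and $b\in k$.
\end{lem}

\begin{proof}
Over either field, every homothety commutes with an element of order $\ell$,
whereas $z+1$ does not, by \ref{M2}. So \ref{M1} shows that $\theta(z+1)$ is
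conjugate to $z+1$, and we may assume $\theta(z+1)=z+1$. Passing to centralisers,
we get
\[
  \theta(z+b)=z+\tau(b)
\]
for an additive bijection $\tau\colon k\to k'$ with $\tau(1)=1$.

For $a\in k^\times$, the element $\theta(az)$ normalises the translations. It
therefore fixes their only common fixed point $\infty$ and has the form
$\alpha z+\beta$. Conjugation by $az$ takes $z+b$ to $z+ab$, so
$\tau(ab)=\alpha\tau(b)$ for all $b$. Setting $b=1$ gives $\alpha=\tau(a)$. Thus
$\tau$ is a field isomorphism.

Finally, choose $a_0\in k\setminus\{0,1\}$. As $\tau(a_0)\ne1$, the affine map
$\theta(a_0z)$ has exactly one fixed point in $k'$. Conjugating by a translation,
which does not change $\tau$, we move this point to $0$. Each $\theta(az)$ is
affine and commutes with $\theta(a_0z)$, so it fixes $0$ and equals $\tau(a)z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-affine}]
Take $f\colon X\to X'$ from Proposition~\ref{prop-set}. The map
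$\gamma\mapsto f\gamma f^{-1}$ is an isomorphism from $\Gamma$ to the
corresponding group $\Gamma'$ for $F'|k'$. Lemma~\ref{lem-gamma} now applies to
both extensions, so this map restricts to an isomorphism
$\theta\colon\PGL(2,k)\to\PGL(2,k')$. Replacing $f$ by $m\circ f$ with
$m\in\PGL(2,k')$ preserves equivariance and conjugates $\theta$ by $m$. By
Lemma~\ref{lem-pgl} we may thus assume that \eqref{eq-affine} holds for $x\in X$
and $a\ne0$. Extend $f$ to $F$ by $f|_k=\tau$. The remaining cases of
\eqref{eq-equiv} and \eqref{eq-affine}, where $x\in k$ or $a=0$, are then
immediate.
\end{proof}

\section{Proof of Main Theorem}\label{sec-main}

Let $f$ be as in Proposition~\ref{prop-affine}. We show that it is a field
isomorphism. For $u,v\in F'$, write $u\sim v$ if $u=cv$ for some
$c\in k'^\times$.

\begin{lem}\label{lem-power}
For all $x\in F$ and $n\ge1$ we have $f(x^n)\sim f(x)^n$.
\end{lem}

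\begin{proof}
This is clear for $x\in k$, so let $x\in X$ and put $w=f(x^n)/f(x)^n\ne0$. For
each $a\in k^\times$ there is $g\in G$ with $gx=ax$. By \eqref{eq-equiv} and
\eqref{eq-affine},
\[
  \lambda(g)f(x)=\tau(a)f(x),\qquad \lambda(g)f(x^n)=\tau(a)^nf(x^n),
\]
so $\lambda(g)$ fixes $w$. Hence $f(x)$ has an infinite orbit under
$\Aut(F'|k'(w))$ and is transcendental over $k'(w)$. Since $\trdeg(F'|k')=1$ and
$k'$ is algebraically closed, $w\in k'$.
\end{proof}

\begin{lem}\label{lem-product}
For all $x,y\in F$ we have $f(xy)\sim f(x)f(y)$.
\end{lem}

\begin{proof}
We may assume $xy\ne0$. Suppose that $w=f(xy)/(f(x)f(y))$ is not in $k'$. Then
$L=k'(w,f(x),f(y))$ is a finite extension of $k'(w)$. Choose an integer
$n>[L:k'(w)]$ invertible in $k'$, choose $u,v\in F$ with $u^n=x$ and $v^n=y$, and
put
\[
  s=\frac{f(uv)}{f(u)f(v)} .
\]
By Lemma~\ref{lem-power}, $s^n=cw$ with $c\in k'^\times$. The polynomial $Z^n-cw$
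is separable, and it is irreducible over $k'(w)$ by Eisenstein's criterion. So $s$
is separable of degree $n$ over $k'(w)$.

Consider any element $\lambda(g)$ of $U_L$. It fixes $f(x)$ and $f(y)$, so $g$
fixes $x$ and $y$, by \eqref{eq-equiv} and the injectivity of $f$. Thus
$gu=\zeta u$ and $gv=\xi v$ for roots of unity $\zeta,\xi\in k$. It follows that
$\lambda(g)$ multiplies $f(u)$, $f(v)$ and $f(uv)$ by $\tau(\zeta)$, $\tau(\xi)$
and $\tau(\zeta\xi)$ respectively, and so it fixes $s$. By
Lemma~\ref{lem-galois}(a), $s\in L^i$. Being separable over $L$, it lies in $L$.
This contradicts $n>[L:k'(w)]$.
\end{proof}

The constants are removed by comparing coefficients, a standard device which also
appears in \cite[Lemma~2.3]{Lue}.

\begin{lem}\label{lem-field}
The bijection $f$ is additive and multiplicative.
\end{lem}

\begin{proof}
For $x\ne0$, Lemma~\ref{lem-product} and \eqref{eq-affine} give
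\[
  f(x+y)\sim f(x)f(1+y/x)=f(x)+f(x)f(y/x)
  \quad\text{and}\quad f(x)f(y/x)\sim f(y).
\]
Together with the trivial case $x=0$, this shows
\begin{equation}\label{eq-span}
  f(x+y)\in k'f(x)+k'f(y)\qquad\text{for all }x,y\in F .
\end{equation}

Suppose that $1,f(x),f(y)$ are linearly independent over $k'$, and write
$f(x+y)=\alpha f(x)+\beta f(y)$ with $\alpha,\beta\in k'$. Applying
\eqref{eq-span} to $x+1$ and $y$, we find
\[
  \alpha f(x)+\beta f(y)+1=f(x+1+y)\in k'\bigl(f(x)+1\bigr)+k'f(y).
\]
In every element of the right hand side, $f(x)$ and $1$ have the same coefficient.
Hence $\alpha=1$, and by symmetry $\beta=1$.

If instead $1,f(x),f(y)$ are linearly dependent, then after exchanging $x$ and $y$
if necessary we have $f(y)=\tau(a)f(x)+\tau(b)$ with $a,b\in k$. By
\eqref{eq-affine}, $y=ax+b$ and
\[
  f(x+y)=\tau(1+a)f(x)+\tau(b)=f(x)+f(y).
\]
So $f$ is additive.

The equation $f(xy)=f(x)f(y)$ is clear if $x=0$, and follows from
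\eqref{eq-affine} if $y\in k$. Otherwise use Lemma~\ref{lem-product} to write
\[
  f(xy)=c\,f(x)f(y),\qquad f\bigl(x(y+1)\bigr)=d\,f(x)\bigl(f(y)+1\bigr)
\]
with $c,d\in k'^\times$. Additivity and division by $f(x)$ give
$c\,f(y)+1=d\,f(y)+d$. Since $f(y)\notin k'$, we conclude that $c=d=1$.
\end{proof}

Thus $\sigma=f^{-1}$ belongs to $\Isom(F'|k',F|k)$, and \eqref{eq-equiv} says that
$\lambda(g)=\sigma^{-1}g\sigma$ for all $g\in G$. Hence $\lambda=\Phi(\sigma)$.
Together with Proposition~\ref{prop-inj} this proves Theorem~\ref{thmB}, and
Theorem~\ref{thmA} follows as shown in Section~\ref{sec-galois}.\qed

\end{document}
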